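# Finite-Size Effects in Critical Phenomena beyond the Mean Field Approach: One-Loop Scaling Functions of the Ordered $\phi^4$ Film

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluctuations about the inhomogeneous order parameter of an $O(n)$ film with Dirichlet walls are summed exactly at one-loop order. This gives the scaling functions of the free energy, the Casimir force and the specific heat in the ordered phase, one order beyond mean field in $\epsilon=4-d$. The same formula gives the force between symmetry-breaking walls at all temperatures. In the ordered phase of the Dirichlet film, the forces for Dirichlet walls and for two like symmetry-breaking walls differ by a closed expression independent of $n$.

---

When the correlation length $\xi$ is comparable with the thickness $L$ of a film, thermodynamic quantities become universal functions of $L/\xi$ [1]. These functions depend strongly on the walls. If the order parameter vanishes there, as in liquid $^4$He, the film orders at a temperature $T_C(L)$ below the bulk $T_C$. The measured finite-size force is largest near $T_C(L)$ and persists in the ordered phase [2].

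Yang and Cai [3] solved the $\phi^4$ film with Dirichlet walls in the mean field (MF) approximation. They obtained the elliptic profile and the scaling functions of the free energy and specific heat, and left the fluctuations for later study. The MF solution has since been developed in detail and applied to helium [4–6]. Fluctuations have been included in several regimes:

- For $T\ge T_C$, Krech and Dietrich reached two-loop order [7].
- For $T_C(L)<T<T_C$, where the profile still vanishes, there is the work of Kastening and Dohm [8].
- The Goldstone limit [9] and the limit $n=\infty$ [10] are known.
- For symmetry-breaking walls, Krech found the one-loop amplitudes at $T=T_C$ [11].

The ordered film at finite $n$ is harder, because the fluctuations propagate in the elliptic profile. An expansion about this profile was proposed in [12]. Gaussian terms were added to the MF force in [13], where their coupling to the mean field is named as an open problem. To our knowledge the first term of the loop expansion has not been evaluated below $T_C(L)$.

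In this paper we evaluate it for every $n$. The main results are Eqs. (17), (20) and (21). We work in renormalized perturbation theory and make no approximation within the one-loop order. The basic tool is Hermite's solution of the Lamé equation [14]. It has been applied to fluctuations of one-dimensional $\phi^4$ systems in [15], and Lamé-type equations also enter the one-loop profile near a planar source [16].

The partition function is $Z=\int{\cal D}\phi\,e^{-H}$, with an $n$-component field and

$$
H=\int d^{d-1}r\int_0^L dz\left[\frac12(\nabla\phi)^2+\frac{\tau_0}{2}\phi^2+\frac{u_0}{4!}(\phi^2)^2\right],\qquad \phi|_{z=0}=\phi|_{z=L}=0 . \tag{1}
$$

We use dimensional regularization and the standard bulk renormalization at momentum scale $\kappa$ [17],

$$
u_0=\frac{16\pi^2g\,\kappa^\epsilon}{N_\epsilon}\left[1+\frac{(n+8)g}{3\epsilon}\right],\qquad
\tau_0=\tau\left[1+\frac{(n+2)g}{3\epsilon}\right],\qquad N_\epsilon=(4\pi e^{-\gamma})^{\epsilon/2}, \tag{2}
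$$

where $\gamma$ is Euler's constant. The fixed point and the correlation length exponent are

$$
g^*=\frac{3\epsilon}{n+8}+\frac{9(3n+14)\epsilon^2}{(n+8)^3}+O(\epsilon^3),\qquad \frac1\nu=2-\frac{n+2}{n+8}\,\epsilon+O(\epsilon^2).
$$

Let $F$ be the free energy per unit area and $f_b$ the bulk free energy density, both in units of $k_BT$. Dirichlet walls require no further counterterms in $F_{\rm ex}=F-Lf_b$ [7,17]. At the fixed point, therefore,

$$
F_{\rm ex}=L^{1-d}\,\Theta(y),\qquad -\frac{\partial F_{\rm ex}}{\partial L}=L^{-d}\,\vartheta(y),\qquad y=t\,(L/\xi_0)^{1/\nu}. \tag{3}
$$

Here $t=T/T_C-1$, and $\xi=\xi_0t^{-\nu}$ above $T_C$. The function $\vartheta$ describes the Casimir force.

After all differentiations we choose $\kappa^2=1/(eL^2)$. The one-loop bulk relation $\xi^{-2}=\tau[1+\frac{n+2}{6}g(\ln(\tau/\kappa^2)-1)]$ then reads $(L/\xi)^2=(\tau L^2)^{2\nu}$. Hence $y=\tau L^2$ to the accuracy needed.

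We first put the MF solution in a convenient form, dropping the subscripts on $\tau_0$ and $u_0$. The profile points in a fixed direction. The quantity $W(z)=u\phi^2/12$ obeys

$$
W'^2=4W(W^2+\tau W+C),\qquad W''=6W^2+4\tau W+2C, \tag{4}
$$

with an integration constant $C(\tau,L)$. For $\tau L^2\ge-\pi^2$ one has $W=C=0$. For $\tau L^2<-\pi^2$,

$$
W=q^2k^2\,{\rm sn}^2(qz,k),\quad q=\frac{2K}{L},\quad \tau=-q^2(1+k^2),\quad C=q^4k^2,\quad M\equiv\int_0^LW\,dz=2q(K-E), \tag{5}
$$

where $K$ and $E$ are the complete elliptic integrals of modulus $k$. The variables of [3] are $l=L\sqrt{-\tau}$ and $c=2C/\tau^2$. Note that the film contains exactly one period of $W$.

Integrating the second of Eqs. (4) over a period gives

$$
M_2\equiv\int_0^LW^2dz=-\tfrac13(2\tau M+CL).
$$

By the field equation, the MF free energy is $F_0=6U/u$ with $U=-M_2$.

The period integral $S=\oint[(W^2+\tau W+C)/W]^{1/2}dW$ satisfies $\partial_CS=L$ and $\partial_\tau S=M$. By homogeneity $\frac32S=\tau M+2CL$. Thus $U=S-CL$ and $dU=M\,d\tau-C\,dL$. Let a dot denote $\partial/\partial L$ at fixed $\tau$, and put $C_\tau=\partial C/\partial\tau$ at fixed $L$. Then

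$$
\dot M=-C_\tau,\qquad \dot M_2=C,\qquad L\dot C=2\tau C_\tau-4C, \tag{6}
$$

the last by dimensional analysis. Differentiating (5) gives $C_\tau=C(\tau L+2M)/(\tau M+2CL)$.

Fluctuations move the transition away from $y=-\pi^2$. The first-order shift involves only the disordered phase, and we record it for a later check. Put $L=1$, $\int_p=\int d^{d-1}p/(2\pi)^{d-1}$ and $s=p^2$. Including the tadpole diagram, the mode $\sin\pi z$ becomes massless when

$$
\tau_0+\pi^2+\frac{(n+2)u_0}{12}\int_ph(s)=0,\qquad h(s)=\frac3s+\sum_{m\ge2}\frac{2}{s+\pi^2(m^2-1)} . \tag{7}
$$

Integrating term by term and extracting the zeta functions gives

$$
\int_ph=\frac{N_\epsilon}{4}\left[\frac1\epsilon+\gamma-\ln2\pi+\frac16-2\Sigma\right],\qquad \Sigma=\sum_{m\ge1}\left[\sqrt{m^2-1}-m+\frac1{2m}\right].
$$

The pole cancels against (2), and

$$
y_c=-\pi^2\left[1+\frac{n+2}{n+8}\left(\gamma-\ln2\pi-\frac13-2\Sigma\right)\epsilon+O(\epsilon^2)\right]. \tag{8}
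$$

We now turn to the fluctuations about the profile. Those with lateral momentum $p$ are governed by the operators $-\partial_z^2+V_j+s$, where

$$
V_j=\tau+j(j+1)W .
$$

There are $n_1=n-1$ transverse components with $j=1$, and $n_2=1$ longitudinal component with $j=2$. The one-loop free energy is

$$
F_1=\frac12\sum_jn_j\int_p\ln D_j(s). \tag{9}
$$

Here $D_j(s)=\psi(L)$, where $\psi''=(V_j+s)\psi$, $\psi(0)=0$ and $\psi'(0)=1$. This entire function of $s$ is the Dirichlet determinant up to a constant factor [18], and constant factors drop out of $\int_p$. The profile is a nodeless zero mode for $j=1$, and $V_2\ge V_1$. Hence all zeros of $D_j$ lie at $s\le0$.

To find $D_j$, define

$$
A_1=s^2+\tau s+C,\qquad A_2=s^2-3\tau s+9C,\qquad B=s^2-2\tau s-3\tau^2+12C,
$$

$$
P_1=s-W,\qquad P_2=A_2-3(s-3\tau)W+9W^2,\qquad R_1=sA_1,\qquad R_2=sA_2B. \tag{10}
$$

From (4) one has $W'''=(12W+4\tau)W'$ and $(W^2)'''=(60W^2+32\tau W+12C)W'$. Substitution then shows that $P_j'''=4(V_j+s)P_j'+2V_j'P_j$. The first integral of this equation is

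$$
P_j'^2-2P_jP_j''+4(V_j+s)P_j^2=4R_j ,
$$

where the constant is evaluated at $W=0$, $W''=2C$. It follows that

$$
\psi_\pm=\sqrt{P_j}\,\exp\left(\pm\sqrt{R_j}\int_0^z\frac{dz'}{P_j}\right)
$$

solve the fluctuation equation, with Wronskian $2\sqrt{R_j}$. For large $s$ the function $P_j$ is positive; other values of $s$ are reached by analytic continuation.

Since $P_j$ is periodic, $\psi_\pm(z+L)=e^{\pm\mu_j}\psi_\pm(z)$ with a Floquet exponent $\mu_j(s)$. The solution vanishing at the wall is $\psi=\sqrt{P_j(0)}\,(\psi_+-\psi_-)/(2\sqrt{R_j})$. Therefore

$$
D_j=P_j(0)\frac{\sinh\mu_j}{\sqrt{R_j}},\qquad\text{that is,}\qquad D_1=\sqrt{\frac{s}{A_1}}\,\sinh\mu_1,\quad D_2=\sqrt{\frac{A_2}{sB}}\,\sinh\mu_2 . \tag{11}
$$

Next, vary the equation for $\psi_+$ at fixed $L$, multiply by $\psi_-$ and integrate over a period. The boundary term is $2\sqrt{R_j}\,\delta\mu_j$, so that

$$
\delta\mu_j=\frac1{2\sqrt{R_j}}\int_0^L(\delta s+\delta V_j)\,P_j\,dz . \tag{12}
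$$

At a root of $R_j$, the function $\sqrt{P_j}$ is itself a solution and its square is periodic. Hence $\mu_j$ is a multiple of $i\pi$ there. Taking $\delta V_j=0$ in (12) and using the value of $M_2$, we obtain

$$
\mu_1=\int^s\frac{Ls'-M}{2\sqrt{R_1(s')}}\,ds',\qquad
\mu_2=\int^s\frac{L(s'^2-3\tau s'+6C)-3(s'-\tau)M}{2\sqrt{R_2(s')}}\,ds' . \tag{13}
$$

The lower limit is the largest real root of $R_j$. Another root would change $\mu_j$ only by a multiple of $i\pi$.

For large $p$, expansion of (13) gives the usual WKB series

$$
\mu_j=Lp+\frac{I_j}{2p}-\frac{J_j}{8p^3}+O(p^{-5}), \tag{14}
$$

$$
I_j=\int_0^LV_j\,dz=\tau L+j(j+1)M,\qquad J_j=\int_0^LV_j^2\,dz=\tau^2L+2j(j+1)\tau M+j^2(j+1)^2M_2 .
$$

There is no constant term, since $\mu_j=\sqrt{R_j}\int_0^L dz/P_j$ is odd in $p$. By (11), for both values of $j$,

$$
\ln(2pD_j)=Lp+\frac{I_j}{2p}-\frac{\tau}{2p^2}-\frac{J_j}{8p^3}+O(p^{-4}). \tag{15}
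$$

The free energy can now be renormalized. Subtract the terms (15) under the integral (9), with $p^{-3}$ replaced by $(p^2+\kappa^2)^{-3/2}$. The remainder converges at $d=4$. On adding the subtracted terms back, the pure powers and $\ln 2p$ integrate to zero, while

$$
\int_p(p^2+\kappa^2)^{-3/2}=N_\epsilon\kappa^{-\epsilon}\left[\frac1{2\pi^2\epsilon}+O(\epsilon)\right].
$$

In units of $N_\epsilon\kappa^{-\epsilon}$, the pole of $F_1$ is thus

$$
-\frac{\sum_jn_jJ_j}{32\pi^2\epsilon}=-\frac{n\tau^2L+4(n+2)\tau M+4(n+8)M_2}{32\pi^2\epsilon}.
$$

In the same units, inserting (2) into $F_0=6U(\tau_0,L)/u_0$ and using $\partial_\tau U=M$ gives

$$
\frac{3U}{8\pi^2g}+\frac{(n+2)\tau M+(n+8)M_2}{8\pi^2\epsilon}.
$$

The poles that depend on the profile cancel. The remaining pole, proportional to $n\tau^2L$, is removed with $Lf_b$.

Set $g=g^*$, $L=1$, $\tau=y$ and $\kappa^2=1/e$. The prefactor of the MF term becomes

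$$
{\cal A}=\frac{3N_\epsilon e^{\epsilon/2}}{8\pi^2g^*}=\frac{n+8}{8\pi^2\epsilon}\left[1+\left(\frac{\ln4\pi+1-\gamma}{2}-\frac{3(3n+14)}{(n+8)^2}\right)\epsilon+O(\epsilon^2)\right]. \tag{16}
$$

In the bulk, a component of mass $m$ contributes $m^4[\ln(m^2/\kappa^2)-\frac32]/64\pi^2$ to $f_b$. The bulk one-loop term is therefore

$$
b(y)=\frac{ny^2}{64\pi^2}\left(\ln y-\frac12\right)\quad(y>0),\qquad b(y)=\frac{y^2}{16\pi^2}\left(\ln(-2y)-\frac12\right)\quad(y<0).
$$

With $\theta$ the step function, the scaling function of the free energy is

$$
\boxed{\begin{aligned}\Theta(y)={}&{\cal A}\left[\frac{2yM+C}{3}+\theta(-y)\frac{y^2}{4}\right]-b(y)\\
&+\sum_j\frac{n_j}{4\pi^2}\int_0^\infty dp\,p^2\left[\ln(2pD_j)-p-\frac{I_j}{2p}+\frac{y}{2p^2}+\frac{J_j}{8(p^2+e^{-1})^{3/2}}\right]+O(\epsilon).\end{aligned}} \tag{17}
$$

The first term is the result of [3], with the bulk part removed and the amplitude fixed. The other terms complete the order $\epsilon^0$. The formula also covers $y>-\pi^2$, where $C=M=0$ and $D_j=\sinh\sqrt{s+y}/\sqrt{s+y}$.

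The force requires $\dot\mu_j$. This turns out to be an algebraic function of $s$, a property familiar from the modulation theory of periodic waves [19]. It can be found in three steps.

1. Dimensional analysis gives $L\dot\mu_j=2s\,\partial_s\mu_j+2\tau\,\partial_\tau\mu_j$. By (12), $Q_j\equiv\sqrt{R_j}\,\dot\mu_j$ is then a polynomial in $s$ of degree $j+1$.
2. The point $s=0$ is a simple root of $R_j$ for every $L$ in the ordered phase. Near it, $\mu_j$ is a fixed multiple of $i\pi$ plus $\sqrt s$ times an analytic function. Hence $Q_j(0)=0$.
3. The remaining $j+1$ coefficients follow from the derivative of (14), in which (6) gives

$$
\dot I_j=\tau-j(j+1)C_\tau,\qquad \dot J_j=\tau^2-2j(j+1)\tau C_\tau+j^2(j+1)^2C .
$$

The required expansions of the square roots are

$$
\sqrt{R_1}=s^{3/2}\left[1+\frac{\tau}{2s}+\dots\right],\qquad \sqrt{R_2}=s^{5/2}\left[1-\frac{5\tau}{2s}+\frac{84C-13\tau^2}{8s^2}+\dots\right].
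$$

Multiplying out, we find

$$
Q_1=s(s+\tau-C_\tau),\qquad Q_2=s\left[(s-3\tau)(s+\tau-3C_\tau)+6C\right]. \tag{18}
$$

The logarithmic derivatives $G_j=\dot D_j/D_j$ of (11) are then

$$
G_1=\frac{Q_1\coth\mu_1}{\sqrt{R_1}}-\frac{\dot C}{2A_1},\qquad
G_2=\frac{Q_2\coth\mu_2}{\sqrt{R_2}}+\frac{9\dot C}{2A_2}-\frac{6\dot C}{B}. \tag{19}
$$

They are real and smooth for $s>0$, because $D_j$ is entire and has no zeros there. The poles of the separate terms cancel. Differentiating the renormalized free energy at fixed $\kappa$ gives

$$
\boxed{\begin{aligned}\vartheta(y)={}&{\cal A}\left[C-\theta(-y)\frac{y^2}{4}\right]+b(y)\\
&-\sum_j\frac{n_j}{4\pi^2}\int_0^\infty dp\,p^2\left[G_j-p-\frac{\dot I_j}{2p}+\frac{\dot J_j}{8(p^2+e^{-1})^{3/2}}\right]+O(\epsilon).\end{aligned}} \tag{20}
$$

The determinants do not depend on $d$. At fixed dimension $2<d<4$, the one-loop term of $-\partial F/\partial L$ is the convergent integral $-\frac12\sum_jn_j\int_p(G_j-p-\dot I_j/2p)$.

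The specific heat follows from the same two functions. Its excess over the bulk value, per unit area, is $-k_B\,\xi_0^{-2/\nu}L^{1-d+2/\nu}\,\Theta''(y)$. Equation (3) implies $\vartheta=(d-1)\Theta-y\Theta'/\nu$. One more differentiation gives

$$
y^2\Theta''=\nu\left[\nu(d-1)-1\right]\left[(d-1)\Theta-\vartheta\right]-\nu y\,\vartheta' . \tag{21}
$$

With $d=4$, $\nu=1/2$ and the MF terms alone, this is equivalent to the specific heat formula of [3]. With (17), (20) and $\nu$ to first order, it gives the specific heat through order $\epsilon^0$.

Three limits test these results against independent calculations. The first is the film transition. As $k\to0$ one has $C\to0$, $C_\tau\to-2\pi^2/3$ and $\dot C\to-2\pi^2C_\tau$. Put $x^2=s-\pi^2$. Then (19) reduces to

$$
G_j=x\coth x-(2j-1)\,C_\tau\left[\frac{\coth x}{x}-\frac{\pi^2}{s\,x^2}\right].
$$

The first term is the value in the disordered phase. By the partial fraction series of $\coth x$, the bracket equals the function $h(s)$ of (7). Including the MF term, the ordered and disordered branches of the force therefore differ near the transition by

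$$
\frac{6C_\tau}{u_0}\left[\tau_0+\pi^2+\frac{(n+2)u_0}{12}\int_ph\right].
$$

This vanishes exactly when (7) holds. The two branches meet at the shifted critical point (8), as they must.

The leading singularity at the transition can also be read off. The lowest longitudinal eigenvalue is the zero $s=-3q^2k^2$ of $A_2$, and $3q^2k^2\simeq2\delta$ with $\delta=-\pi^2-y$. A mode with eigenvalue $\omega^2$ contributes the nonanalytic term $-\omega^3/12\pi$. So $\Theta$ contains $-(2\delta)^{3/2}/12\pi$ on the ordered side and $-n|\delta|^{3/2}/12\pi$ on the disordered side. These are the Gaussian singularities of a three-dimensional system. They show that the loop expansion requires $|y-y_c|\gg\epsilon^2$.

The second limit is $y\to-\infty$ for $n>1$. The integrand of (20) is analytic for ${\rm Re}\,p>0$. We turn the path to $\arg p=\pi/4$, which avoids the two roots of $A_1$ that merge at $p=q$. Up to exponentially small terms, $C=y^2/4$ and $M=q^2-2q$, and (13) and (19) give

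$$
\mu_1=p+\ln\frac{q-p}{q+p},\qquad G_1=p\coth\mu_1,\qquad G_2=\sqrt{s-2y}.
$$

The longitudinal part cancels $b(y)$, and $\dot I_1=\dot J_1=0$. As $q\to\infty$,

$$
\vartheta\to-\frac{n-1}{4\pi^2}\int_0^\infty p^3(\coth p-1)\,dp=-\frac{(n-1)\pi^2}{480}. \tag{22}
$$

This is the Goldstone force [9], which MF theory misses entirely.

The third limit is $y\to-\infty$ for $n=1$, where the integral can be done in closed form. Put $m=\sqrt{-2y}$ and $\eta=y^2-4C$. From (5), to leading order in $e^{-m}$,

$$
\eta=16m^4e^{-m},\qquad \dot C=\frac{m\eta}{4},\qquad C_\tau=\frac y2+\eta\left(\frac1{m^2}-\frac1{4m}\right).
$$

Let $r=\sqrt{s+m^2}$ and $w=s+\frac34m^2$, so that $A_2=w^2-\frac94\eta$ and $B=sr^2-3\eta$. To first order in $\eta$ one may set $\coth\mu_2=1$, and

$$
\frac{G_2-r}{\eta}=\frac{9r}{8w^2}+\frac{3}{2sr}-\frac{3}{m^2r}-\frac{15}{4wr}+\frac{9m}{8w^2}-\frac{3m}{2sr^2}+\frac{3(s+\frac32m^2)}{4mwr}.
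$$

The poles at $s=0$ cancel. The fifth and sixth terms have elementary convergent integrals. With $\ell=\ln(m^2/\kappa^2)$, the others follow from the subtracted integrals

$$
\int\frac{p^2dp}{r}\to\frac{m^2}{4}(\ell-1),\qquad
\int\frac{p^2dp}{(s+a^2)\,r}\to1-\frac\ell2-\frac{a\arccos(a/m)}{\sqrt{m^2-a^2}},
$$

and from the derivative of the latter with respect to $a$. The result is

$$
\vartheta\simeq-\frac{{\cal A}\eta}{4}\left\{1+\frac\epsilon3\left[2\pi(\sqrt3-1)-\frac52-\frac\ell2-\frac m2\left(\frac\ell2-2+\frac{\sqrt3\pi}{2}\right)\right]\right\}.
$$

The pole of the one-loop bulk propagator below $T_C$ defines the true correlation length $\xi_-$. The tadpole and bubble diagrams give $(L/\xi_-)^2=m^2[1+\frac\epsilon3(\frac\ell2-2+\frac{\sqrt3\pi}2)]$. The term proportional to $m$ in the braces is precisely the resulting correction to $e^{-m}$. The remaining logarithm is absorbed by the power $(L/\xi_-)^d$, since $\ell=\ln m^2+1$. Thus

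$$
\vartheta\simeq-4{\cal A}\left[1-\frac{(2-\sqrt3)\pi}{3}\,\epsilon+O(\epsilon^2)\right]\left(\frac L{\xi_-}\right)^de^{-L/\xi_-}. \tag{23}
$$

The film calculation reproduces the bulk decay length, and it determines the universal amplitude of the tail.

Finally, we consider walls with infinite surface fields, either parallel, $(+,+)$, or opposite, $(+,-)$. In the second case we take $n=1$. The function $W$ again obeys (4) and has period $L$, but now $W\simeq z^{-2}$ at the wall. At $L=1$ the MF constant is given by [11]

$$
\begin{aligned}
(+,+):\quad & y=4K^2(2k^2-1),\ \ C=-16K^4k^2(1-k^2) &&(y\ge-\pi^2),\\
& y=-4K^2(1+k^2),\ \ C=16K^4k^2 &&(y\le-\pi^2),\\
(+,-):\quad & y=8K^2(1+k^2),\ \ C=16K^4(1-k^2)^2 &&(y\ge2\pi^2),\\
& y=-8K^2(2k^2-1),\ \ C=16K^4 &&(y\le2\pi^2).
\end{aligned}
$$

Define $M$ and $M_2$ by integrating over a period along a line slightly above the real axis. Equations (6), (12), (13), (18) and, modulo $i\pi$, (14) used only (4) and periodicity, so they remain valid. Isolated temperatures at which roots of $R_j$ coincide are covered by continuity.

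As in [11], we define the one-loop term by the dimensionally regularized sum over modes that vanish as $z^{j+1}$ at the walls. These modes are stable. For $(+,+)$ the profile is a nodeless solution with $j=1$ and $s=0$. For $(+,-)$ its derivative is a nodeless solution with $j=2$ and $s=0$.

Near the wall $P_j\simeq\rho_jz^{-2j}$, with $\rho_1=-1$ and $\rho_2=9$, and both $\psi_\pm$ start as $\sqrt{\rho_j}\,z^{-j}$. By the Wronskian, $\sqrt{\rho_j}\,(\psi_+-\psi_-)/(2\sqrt{R_j})$ is the regular solution $z^{j+1}/(2j+1)+\dots$. At the other wall, its coefficient of $(z-L)^{-j}$ is $\rho_j\sinh\mu_j/\sqrt{R_j}$. This entire function of $s$ vanishes exactly at the eigenvalues, and it is the determinant.

Compared with (11), only the factor $P_j(0)$ is missing. Now $P_1(0)=s$ does not depend on $L$, while $P_2(0)=A_2$. Hence **Eq. (20) holds for these walls at every temperature, with the term $9\dot C/2A_2$ in (19) reversed in sign.** This term is of order $p^{-4}$ and does not affect the renormalization. At $y=0$ the modes are those summed in [11].

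For $y<-\pi^2$ the $(+,+)$ profile is $W=q^2/{\rm sn}^2(qz,k)$. This is the Dirichlet profile (5) shifted by an imaginary half period. The two films therefore have the same $C$, $M$ and $\mu_j$. In particular their MF forces coincide, as a comparison of [3] and [11] shows.

At one loop the only difference comes from $A_2=(s+3q^2)(s+3q^2k^2)$. Writing $\vartheta_{OO}$ for the Dirichlet force, we get

$$
\vartheta_{OO}-\vartheta_{++}=-\frac{9\dot C}{4\pi^2}\int_0^\infty\frac{p^2dp}{A_2}
=-\frac{3\sqrt3\,\dot C}{8\pi q(1+k)}
=-\frac{6\sqrt3}{\pi}\,\frac{k^2(1-k)^2(1+k)K^4}{(1+k^2)E-(1-k^2)K}, \tag{24}
$$

up to $O(\epsilon)$. The difference is negative and independent of $n$. To this order, Dirichlet walls attract more strongly than $(+,+)$ walls throughout the ordered phase.

In summary, the MF scaling functions of the $\phi^4$ film have been extended by the complete one-loop term for any number of components. For Dirichlet walls, Eqs. (17), (20) and (21) give the free energy, force and specific heat in the ordered phase. They join the disordered branch at the shifted critical point, and they reach the Goldstone limit at low temperature. The same determinants extend the one-loop force for symmetry-breaking walls from $T_C$ to all temperatures. The results are terms of an expansion in $\epsilon$, so their use at $d=3$ is an extrapolation. They do not describe the narrow region around $T_C(L)$ where the critical behavior is that of $d-1$ dimensions.

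## References

[1] M.E. Fisher, in *Critical Phenomena*, Proc. Enrico Fermi School, Course 51, ed. M.S. Green (Academic, New York, 1971).

[2] R. Garcia and M.H.W. Chan, Phys. Rev. Lett. **83** (1999) 1187; A. Ganshin, S. Scheidemantel, R. Garcia and M.H.W. Chan, Phys. Rev. Lett. **97** (2006) 075301.

[3] C.B. Yang and X. Cai, *Finite-Size Effects in Critical Phenomena from Mean Field Approach with $\phi^4$ Model*, arXiv preprint (January 1997).

[4] A. Gambassi and S. Dietrich, J. Stat. Phys. **123** (2006) 929.

[5] R. Zandi, A. Shackell, J. Rudnick, M. Kardar and L.P. Chayes, Phys. Rev. E **76** (2007) 030601(R); A. Maciołek, A. Gambassi and S. Dietrich, Phys. Rev. E **76** (2007) 031124.

[6] D.M. Dantchev and S. Dietrich, *Critical Casimir Effect: Exact Results*, arXiv:2203.15050.

[7] M. Krech and S. Dietrich, Phys. Rev. A **46** (1992) 1886.

[8] B. Kastening and V. Dohm, Phys. Rev. E **81** (2010) 061106; V. Dohm, arXiv:1401.2374.

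[9] H. Li and M. Kardar, Phys. Rev. Lett. **67** (1991) 3275.

[10] H.W. Diehl, D. Grüneberg, M. Hasenbusch, A. Hucht, S.B. Rutkevich and F.M. Schmidt, EPL **100** (2012) 10004.

[11] M. Krech, Phys. Rev. E **56** (1997) 1642, cond-mat/9703093; see Eqs. (3.4), (3.5) and (4.4) there.

[12] *Local Spontaneous Symmetry Breaking for Film System Within Scalar $\phi^4$ Model for Phase Transition*, cond-mat/9801212.

[13] S. Biswas, J.K. Bhattacharjee, H.S. Samanta, S. Bhattacharyya and B. Hu, New J. Phys. **12** (2010) 063039.

[14] E.T. Whittaker and G.N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge, 1927), Ch. XXIII.

[15] R.S. Maier and D.L. Stein, Phys. Rev. Lett. **87** (2001) 270601; M. Pawellek, J. Phys. A **42** (2009) 045404.

[16] P. Millington and M. Udemba, arXiv:2606.28423.

[17] J. Zinn-Justin, *Quantum Field Theory and Critical Phenomena*, 4th ed. (Oxford, 2002); H.W. Diehl, in *Phase Transitions and Critical Phenomena*, Vol. 10, eds. C. Domb and J.L. Lebowitz (Academic, London, 1986).

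[18] I.M. Gel'fand and A.M. Yaglom, J. Math. Phys. **1** (1960) 48; K. Kirsten and A.J. McKane, math-ph/0305010.

[19] H. Flaschka, M.G. Forest and D.W. McLaughlin, Comm. Pure Appl. Math. **33** (1980) 739.
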